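\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Uev}{U_q^{\mathrm{ev}}}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Spectra of Belavin--Drinfeld quantum groups]
{On the prime and primitive spectra of Belavin--Drinfeld quantum groups}
\author{Claude}
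\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime spectrum of the quantum group attached to an arbitrary
Belavin--Drinfeld triple is partitioned into finitely many locally closed
strata. Each stratum is identified with the spectrum of a possibly twisted
quantized enveloping algebra whose Cartan part is a quantum torus.

For the Cremmer--Gervais quantizations of $GL(n)$ and $SL(n)$ there are $n^2$
strata, all untwisted. For transcendental $q$ this yields the
Dixmier--Moeglin equivalence and a classification of the primitive ideals.
\end{abstract}

\maketitle

\section{Introduction}

We describe the prime spectrum of the quantized function algebra
$\C_{q,\tau}[G]$, where $G$ is a connected reductive complex group,
$\tau:\Pi_1\to\Pi_2$ is any Belavin--Drinfeld triple and $q$ is not a root of
unity. The main theorem (Theorem \ref{main}) partitions the spectrum into
$|W/W_{\Pi_1}|^2$ locally closed strata. Each is homeomorphic to the whole
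spectrum of a quantized enveloping algebra whose Dynkin diagram is a part of
$\Pi_1$, whose Cartan part is a quantum torus, and whose relations may be
twisted by a diagram automorphism. For the Cremmer--Gervais quantum groups
$\C_R[GL(n)]$ and $\C_R[SL(n)]$ no twist occurs. When $q$ is transcendental,
we deduce (Theorem \ref{cg}) that their primitive ideals are parametrized, up
to winding automorphisms, by
\[
 \bigsqcup_{0\le i,j\le n-1}\Prim \Uev\bigl(\slg(\min(i,j))\bigr).
\]
Here $\Uev$ is the even part of the usual quantized enveloping algebra, and a
term with $\min(i,j)\le1$ is a point.

The starting point is the theorem of Hodges \cite{H1} that $\C_R[GL(n)]$ maps
onto a quantized enveloping algebra of $\mathfrak{gl}(n-1)$. He presented it
as a step towards extending the classification of primitive ideals from the
standard and multi-parameter quantum groups \cite{HL,HLT,J} to the
non-standard ones. The primes obtained from his theorem all lie in one of our
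$n^2$ strata. Hodges treated disjoint triples in \cite{H2}. Etingof, Schedler
and Schiffmann \cite{ESS} then quantized all triples, and Negron \cite{N} found
the simple modules for the duals of the corresponding small quantum groups at
roots of unity. On the Poisson side, Yakimov \cite{Y1} classified the
symplectic leaves in terms of two Weyl group cosets and a twisted conjugacy
class in a reductive subgroup, and pointed to the corresponding problem for
primitive ideals. Our main theorem is a quantum counterpart of his result.

The proof has two parts. In Section 3 we localize at the big cell and show that
no prime is lost; for the standard quantum group this localization is well
known \cite{J}. The localized algebra consists of two quantum nilpotent
algebras which are linked, much as in \cite{AS}. In Sections 4 and 5 we show
that such algebras can be reduced to smaller ones of the same kind. The
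induction is modelled on those of \cite{Y1} and of B\'edard and Lusztig
\cite{Lu}. It uses Feigin's homomorphisms \cite{Be}, the graded primes of
$U_q(\mathfrak n)$ found by Gorelik and Yakimov \cite{Go,Y2}, and a change of
variables in the spirit of Cauchon \cite{Ca}.

Two limitations should be noted. We do not classify the primes of the twisted
enveloping algebras, which do occur for some triples. Also, for algebraic $q$
the parametrization above is proved for rational ideals only. The passage to
primitive ideals uses a theorem of Joseph and Letzter \cite{JL} which we quote
for transcendental $q$.

\section{Belavin--Drinfeld quantum groups}

Let $H$ be a maximal torus of $G$, with character lattice $\Lambda$, base $\Pi$
and Weyl group $W$. Let $(\;,\;)$ be a rational $W$-invariant scalar product on
$\Lambda$ with $(\alpha,\alpha)\in2\Z$ for all roots. Fix $q\in\C^\times$, not
a root of unity, and a logarithm of $q$. For an alternating bicharacter
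$\omega$ on $\Lambda$ set
\[
 \chi^\pm(\lambda,\nu)=q^{\pm(\lambda,\nu)}\omega(\lambda,\nu),
 \qquad\text{so that}\quad \chi^-(\lambda,\nu)=\chi^+(\nu,\lambda)^{-1}.
\]
Define $k^\pm_\lambda\in H$ by $\nu(k_\lambda^\pm)=\chi^\pm(\lambda,\nu)$. The
maps $\lambda\mapsto k^\pm_\lambda$ are injective. A \emph{triple} is an
isometric bijection $\tau:\Pi_1\to\Pi_2$ between subsets of $\Pi$ which has no
cycles. We fix a triple and assume the Belavin--Drinfeld condition
\begin{equation}\label{bd}
 k^+_{\tau\alpha}=k^-_\alpha\qquad(\alpha\in\Pi_1).
\end{equation}
It implies that $\chi^+(\tau\alpha,\tau\beta)=\chi^+(\alpha,\beta)$ for
$\alpha,\beta\in\Pi_1$.

Let $U=U^-\ot\C H\ot U^+$ be the multi-parameter quantized enveloping algebra,
obtained by twisting the usual coproduct by a bicharacter (cf.\ \cite{HLT}).
It is generated by the group $H$ and elements $e_\alpha,f_\alpha$ of weights
$\pm\alpha$, which satisfy the quantum Serre relations and
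\begin{gather*}
 [e_\alpha,f_\beta]=\delta_{\alpha\beta}(k_\alpha^+-k_\alpha^-),\\
 \Delta e_\alpha=e_\alpha\ot k^+_\alpha+1\ot e_\alpha,\qquad
 \Delta f_\alpha=f_\alpha\ot1+k_\alpha^-\ot f_\alpha .
\end{gather*}
Let $\mathcal C$ be the semisimple category of finite dimensional $U$-modules
with weights in $\Lambda$. It separates the elements of $U$. The simple module
$V(\lambda)$ has a highest weight vector $v_\lambda$, with dual covector
$\eta_\lambda$. Extend the height function linearly from the roots to
$\Lambda$. The \emph{depth} of a weight $\nu$ of $V(\lambda)$ is the height of
$\lambda-\nu$.

The $R$-matrix is $\kappa\Theta$. Here $\kappa$ acts on a pair of weights
$(\lambda,\nu)$ by $\chi^+(\nu,\lambda)$, and
$\Theta=1+\sum e_\alpha\ot f_\alpha+\cdots$ is the canonical element of the
pairing between $U^+$ and $U^-$. Extend $\tau$ to an endomorphism of $U^+$,
sending $e_\alpha$ to $e_{\tau\alpha}$ if $\alpha\in\Pi_1$ and to $0$
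otherwise. In the same way $\tau^{-1}$ gives an endomorphism $\tau^*$ of $U^-$,
and $(\tau\ot1)\Theta=(1\ot\tau^*)\Theta$. Define the finite product
\[
 J=(\tau\ot1)(\Theta)\,(\tau^2\ot1)(\Theta)\cdots ,
\]
and notice that
\begin{equation}\label{abrr}
 J=(\tau\ot1)(\Theta J)=(1\ot\tau^*)(\Theta J).
\end{equation}
This is the twist of \cite[\S6]{ESS}, with its Cartan factors absorbed into
$\Delta$. Since $q$ is formal there, we recall the argument.

\begin{prop}[\cite{ESS}]
$(\Delta\ot1)(J)J_{12}=(1\ot\Delta)(J)J_{23}$.
\end{prop}

\begin{proof}
Let $\Theta^\pm_{13}$ be obtained by inserting $k^\pm_\beta$ as middle factor
in the component of $\Theta$ of weight $(\beta,-\beta)$. The axioms for an
$R$-matrix give
\begin{gather*}
 (\Delta\ot1)\Theta=\Theta_{13}^+\Theta_{23},\qquad
 (1\ot\Delta)\Theta=\Theta_{13}^-\Theta_{12},\\
 \Theta_{12}\Theta^+_{13}\Theta_{23}=\Theta_{23}\Theta^-_{13}\Theta_{12}.
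\end{gather*}
By \eqref{bd}, $\tau_1(\Theta^-_{13})=\tau^*_3(\Theta^+_{13})$, where the
subscript indicates the factor acted on. Hence the operators
$L(Z)=\tau_1(\Theta_{13}^-\Theta_{12}Z)$ and
$L'(Z)=\tau_3^*(\Theta_{13}^+\Theta_{23}Z)$ on the completion of
$U^+\ot U\ot U^-$ commute. For large $m$, the two sides of the identity are
$L'^mL^m(1)$ and $L^mL'^m(1)$.
\end{proof}

\begin{defn}
The Hopf algebra $A=\C_{q,\tau}[G]$ is the coalgebra of matrix coefficients
$c_{\eta,v}:u\mapsto\eta(uv)$ of $\mathcal C$, with the product dual to
$\Delta^J=J^{-1}\Delta J$. Its $R$-matrix is $R^J=J_{21}^{-1}\kappa\Theta J$.
\end{defn}

The total weight of each term of $J-1$ is a nonempty sum of elements
$\tau\alpha-\alpha$. Thus $J$ preserves total height, and each element of
\[
 H_\tau=\{h\in H\mid\alpha(h)=(\tau\alpha)(h)\text{ for all }\alpha\in\Pi_1\}
\]
is a character of $A$. So $H_\tau\times H_\tau$ acts on $A$ by the
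\emph{winding automorphisms} $c_{\eta,v}\mapsto c_{\eta h,h'v}$.

Choose a rational linear form $\xi$ with $\xi(\tau\alpha)>\xi(\alpha)$ for
$\alpha\in\Pi_1$. Grade each module by $\xi$, and give $c_{\eta,v}$ the degree
$\xi(\wt v-\wt\eta)$, where $\wt\eta$ is the weight on which $\eta$ is
supported. The \emph{leading term} of an element is its component of lowest
degree. Since $J-1$ raises degrees, passing to leading terms replaces $J$
by $1$.

\begin{prop}
$A$ is a noetherian domain.
\end{prop}

\begin{proof}
For $J=1$ the algebra is a domain \cite{HLT,J}. Taking leading terms shows that
$A$ is a domain. Let $V$ be a tensor generator of $\mathcal C$ containing the
trivial module, and let $C_n$ be the space of coefficients of $V^{\ot n}$. For
$J=1$, the graded algebra $\bigoplus C_n$ is noetherian by \cite[I.8.17]{BG},
because the relations used in the proof of \cite[I.8.18]{BG} are homogeneous.
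As the $C_n$ are finite dimensional, passage to leading terms preserves strict
inclusions of graded one-sided ideals. So $\bigoplus C_n$ is noetherian for the
twisted product, and $A$ is a quotient of it.
\end{proof}

\begin{exmp}\label{excg}
Let $G=GL(n)$, $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and
$\tau\alpha_i=\alpha_{i+1}$ for $i\le n-2$. For any $p\in\C^\times$, condition
\eqref{bd} holds for
$\omega(\epsilon_i,\epsilon_j)=q^{\operatorname{sgn}(j-i)}p^{2(i-j)}$. Take a
basis of the vector representation with $e_{\alpha_i}v_{i+1}=v_i$. Then
$(\tau^k\ot1)\Theta$ acts as $1+\theta_k$, where
\[
 \theta_k(v_j\ot v_i)=(q^2-1)p^{2(i-j+k)}\,v_{i+k}\ot v_{j-k}\quad
 \text{if }j-i>k,
\]
and $\theta_k$ kills the other basis vectors. Since $\theta_l\theta_k=0$ for
$l\ge k$, we have $J^{-1}=1-\sum\theta_k$. Hence
$R^J(v_i\ot v_i)=qv_i\ot v_i$ and, for $i<j$,
\[
 R^J(v_i\ot v_j)=q^{-1}p^{2(j-i)}v_i\ot v_j
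 +(q^{-1}-q)\sum_{k=1}^{j-i-1}p^{2k}v_{j-k}\ot v_{i+k}.
\]
The Hecke relation determines the remaining values, by induction on $|i-j|$.
Therefore $R^J=pR_n(q,p)$, where $R=R_n(q,p)$ is the two-parameter
Cremmer--Gervais matrix of \cite[\S4]{H1}. The bialgebra $A(R)$ thus maps onto
the polynomial part of $A^{op}$, and the two have the same Hilbert series
\cite[\S4]{H1}. Inverting the determinant gives $\C_R[GL(n)]\cong A^{op}$,
which the antipode identifies with the algebra $A$. If $q=p^n$, then $\omega$
descends to the weight lattice of $SL(n)$ and we obtain $\C_R[SL(n)]$.
\end{exmp}

\section{Localization at the big cell}

For dominant $\lambda$ set $c_\lambda=c_{\eta_\lambda,v_\lambda}$. Then
$c_\lambda c_\mu=c_{\lambda+\mu}$. We call $\lambda$ large if all the
$(\lambda,\alpha)$, $\alpha\in\Pi$, are large. The formulas
\[
 l^+(a)=(a\ot1)(R^J),\qquad l^-(a)=(a\ot1)\bigl((R_{21}^J)^{-1}\bigr)
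\]
define algebra maps $A\to U$ which are anti-coalgebra maps for $\Delta^J$.

\begin{thm}\label{cell}
The $c_\lambda$ form an Ore set in $A$. The localization $\Ah$ is, as a vector
space, the tensor product $U^+\ot\C[\Lambda]\ot U^-$ of three subalgebras.
Their generators $X_\alpha$, $c_\nu$, $Y_\alpha$ satisfy
\begin{gather*}
 c_\nu X_\alpha=\chi^-(\alpha,\nu)X_\alpha c_\nu,\qquad
 c_\nu Y_\alpha=\chi^+(\alpha,\nu)^{-1}Y_\alpha c_\nu,\\
 [X_\alpha,Y_\beta]=\delta_{\beta,\tau\alpha}(c_{-\alpha}-c_{-\beta}),
\end{gather*}
where the last expression is zero if $\alpha\notin\Pi_1$. Moreover
\begin{equation}\label{lpm}
\begin{aligned}
 l^+&:(X_\alpha,c_\nu,Y_\alpha)\mapsto(\tau(e_\alpha),k^-_{-\nu},f_\alpha),\\
 l^-&:(X_\alpha,c_\nu,Y_\alpha)\mapsto(e_\alpha,k^+_{-\nu},\tau^*(f_\alpha)).
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
Let $A^+_\lambda=\{c_{\eta_\lambda,v}\}$ and
$A^-_\lambda=\{c_{\eta,v_\lambda}\}$, and let
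$A^\pm=\bigoplus A^\pm_\lambda$. Since $J$ fixes $v_\lambda\ot v$ and
$\eta\ot\eta_\mu$, the $A^\pm$ are graded subalgebras, and the product of an
element of $A^-$ with an element of $A^+$ does not depend on $J$. We have
\begin{align*}
 l^+(c_{\eta_\lambda,v})&=k^-_{-\lambda}\,y(v),&
 y(v)&=(c_{\eta_\lambda,v}\ot1)(\Theta J)\in U^-,\\
 l^-(c_{\eta,v_\lambda})&=x(\eta)\,k^+_{-\lambda},&
 x(\eta)&=(c_{\eta,v_\lambda}\ot1)\bigl((\Theta J)_{21}^{-1}\bigr)\in U^+.
\end{align*}
The maps $x$ and $y$ are injective for $J=1$, hence in general by taking
leading terms. They send depth $d$ to degree $d$ in the generators. By
dimension they are onto in that degree when $\lambda$ is large. Thus
$c_{\eta_\lambda,v}\mapsto c_\lambda y(v)$ embeds $A^+$ in the skew group ring
$\C[\Lambda]\ltimes U^-$, and each element of that ring is carried into $A^+$
on multiplying by a large $c_\lambda$. The same holds for $A^-$ and
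$U^+\rtimes\C[\Lambda]$.

For $u^\pm\in U^\pm$ and $h\in H$,
\begin{equation}\label{gauss}
 (c_{\eta,v_\lambda}c_{\eta_\mu,v})(u^-hu^+)
 =\eta(u^-v_\lambda)\,(\lambda+\mu)(h)\,\eta_\mu(u^+v).
\end{equation}
So multiplication $A^-\ot A^+_\mu\to A$ is injective. A coefficient of
$V(\nu)$ whose vector and covector have depth at most $d$ is a sum of functions
of the form \eqref{gauss}, provided $\nu$ is large compared with $d$. For fixed
$a\in A$, the elements $c_\lambda a$ and $ac_\lambda$ are sums of such
coefficients, with $d$ and $\nu-\lambda$ bounded. They therefore lie in
$A^-A^+$ for large $\lambda$.

Let $A'$ be the subalgebra spanned by the elements which commute with every
$c_\mu$ up to a scalar. By the last two paragraphs, $c_\lambda a$ and
$ac_\lambda$ lie in $A'$ for large $\lambda$. Since $c_\mu A'=A'c_\mu$, the Ore
conditions follow. The two skew group rings embed in $\Ah$, and
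$\Ah=U^+\C[\Lambda]U^-$. This is a tensor product because
$A^-\ot A_\mu^+\to A$ is injective. The formulas \eqref{lpm} follow from the
definitions and \eqref{abrr}.

It remains to find the commutator. Let $\lambda,\mu$ be regular, and let
$\eta,v$ have depth one in the comodule $V(\lambda)\ot V(\mu)$. Modulo the span
of the $c_{\lambda+\mu-\gamma}$, $\gamma\in\Pi$, the coefficient $c_{\eta,v}$
depends only on the components of $\eta$ and $v$ in $V(\lambda+\mu)$. That is,
it depends only on $c_{\eta,v_\lambda\ot v_\mu}$ and
$c_{\eta_\lambda\ot\eta_\mu,v}$. Both $(c_\lambda X_\alpha)(Y_\beta c_\mu)$ and
$(c_\lambda Y_\beta)(X_\alpha c_\mu)$ are coefficients of this kind, and for
both the two associated elements are $c_\lambda X_\alpha c_\mu$ and
$c_\lambda Y_\beta c_\mu$. Hence $[X_\alpha,Y_\beta]\in\C[\Lambda]$. Now $l^+$
is injective on $\C[\Lambda]$, and by \eqref{bd}
\[
 l^+[X_\alpha,Y_\beta]=\delta_{\beta,\tau\alpha}(k^+_\beta-k^-_\beta)
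 =\delta_{\beta,\tau\alpha}\,l^+(c_{-\alpha}-c_{-\beta}).\qedhere
\]
\end{proof}

Recall that localizing a noetherian ring at an Ore set identifies the primes
disjoint from that set with the primes of the localization. This is a
homeomorphism which preserves Goldie quotient rings.

\begin{thm}\label{survive}
$Ac_\lambda A=A$ for every dominant $\lambda$. Hence $\Spec A\cong\Spec\Ah$.
\end{thm}

\begin{proof}
Since $\tau$ has no cycles, we may replace $\lambda$ by a multiple and find a
dominant $\mu$ with $(\mu,\tau\alpha)=(\lambda+\mu,\alpha)$ for all
$\alpha\in\Pi_1$. Let $V_1=V(\lambda+\mu)$, and let $V_2$ be the simple module
with lowest weight vector $v_{-\mu}$. For $V\in\mathcal C$, write $V^\pm$ for
$V$ regarded as an $A$-module through $l^\pm$. Set $M=V_1^-\ot V_2^+$.

We first find a one-dimensional submodule of $M$. Let
$h=k^-_{\lambda+\mu}k^+_{-\mu}$. By \eqref{bd},
$(\alpha-\tau\alpha)(h)=q^{2(\mu,\tau\alpha)-2(\lambda+\mu,\alpha)}=1$, so $h$
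defines a one-dimensional $A$-module $\C_h$. Tensoring with $\C_h$ on the left
multiplies $c_\nu$ by $\nu(h)$, rescales $X_\alpha$ and fixes $Y_\alpha$. The
rule $\psi(uv_\mu)=\tau^*(u)v_{\lambda+\mu}$, for $u\in U^-$, is well defined
by the choice of $\mu$. It gives a map $\psi:\C_h\ot V(\mu)^+\to V_1^-$
commuting with the $Y_\alpha$. The vectors $v_\mu$ and $v_{\lambda+\mu}$ in
these two modules are killed by the $X_\alpha$ and have the same eigenvalues
under the $c_\nu$. So $\psi$ is a module map by Theorem \ref{cell}. The
coinvariant tensor of the comodule $V_2\ot V(\mu)$ is nondegenerate, has height
zero, and spans a trivial submodule of $V(\mu)^+\ot V_2^+$. Applying $\psi\ot1$
to it gives a nonzero $m\in M$ with $Am=\C m$, of the same height as $\lambda$.

Next we find a cyclic covector. Identify the space $M$ with $V_2\ot V_1$ by the
flip. Let $\pi:V_2\ot V_1\to V(\lambda)$ be a nonzero $U$-map for the untwisted
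coproduct. It does not kill the generator $m_0=v_{-\mu}\ot v_{\lambda+\mu}$.
Put $\eta=\eta_\lambda\pi J$. When $J=1$, an element $a$ acts on $M$ by
\[
 (a\ot1\ot1)(\Theta_{21}^{-1}\kappa_{21}^{-1}\kappa_{13}\Theta_{13}).
\]
Taking $a\in A^\pm$ of depth at most one, we see that the algebra of these
operators contains each $e_\alpha$ acting on $V_1$ and each $f_\alpha$ acting
on $V_2$. So for $J=1$ every nonzero submodule contains $m_0$. Consequently,
for our $J$, every nonzero submodule contains a vector with leading term $m_0$,
and $\eta$ does not vanish on such a vector. Thus $\eta A=M^*$.

Let $T_V\in\operatorname{End}V\ot A$ be the matrix of coefficients of a
comodule $V$. The $R$-matrix relations state that
\[
 \sum(l^\pm(a_{(1)})\ot a_{(2)})\,T_V=T_V\sum l^\pm(a_{(2)})\ot a_{(1)}.
\]
Apply these to $V_2$ and then to $V_1$. For the coefficients of the comodule
$V_2\ot V_1$ we obtain
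\[
 \sum a_{(2)}c_{\eta a_{(1)},m}=\sum c_{\eta,a_{(2)}m}\,a_{(1)}\in c_{\eta,m}A.
\]
Hence $c_{\eta a,m}=\sum S^{-1}(a_{(3)})a_{(2)}c_{\eta a_{(1)},m}$ belongs to
$Ac_{\eta,m}A$ for all $a$. This ideal therefore contains a whole column of the
invertible matrix $T_{V_2\ot V_1}$, and so equals $A$. Finally, $\pi Jm$ has
depth zero in $V(\lambda)$, so
$c_{\eta,m}=c_{\eta_\lambda,\pi Jm}\in\C c_\lambda$.
\end{proof}

\section{Quantum nilpotent algebras and Feigin homomorphisms}

In this section $\Gamma$ is the base of any finite root system, $W$ is its Weyl
group, $\omega$ is an alternating bicharacter on $\Z\Gamma$, and $\chi=\chi^+$.
Tensor products of $\Z\Gamma$-graded algebras are braided:
$(1\ot v)(u\ot1)=\chi(|v|,|u|)\,u\ot v$. A \emph{quantum torus} is a twisted
group algebra of a lattice. Its \emph{monomials} are the nonzero multiples of
the basis elements.

Let $N=N(\Gamma)$ be the algebra generated by $E_\alpha$, $\alpha\in\Gamma$,
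subject to the quantum Serre relations for $\chi$. It is a bicharacter twist of
$U_q(\mathfrak n)$, and is unchanged when $q$ is inverted. The Serre elements
are primitive in the free algebra, so
$E_\alpha\mapsto E_\alpha\ot1+1\ot E_\alpha$ defines a coproduct on $N$. Write
\[
 \Delta u=u\ot1+\sum\partial_\alpha u\ot E_\alpha+\cdots
 =1\ot u+\sum E_\alpha\ot\partial'_\alpha u+\cdots.
\]
Then
\begin{align*}
 \partial_\alpha(uv)&=u\,\partial_\alpha(v)
   +\chi(\alpha,|v|)\,\partial_\alpha(u)v,\\
 \partial'_\alpha(uv)&=\partial'_\alpha(u)v
   +\chi(|u|,\alpha)\,u\,\partial'_\alpha(v).
\end{align*}
By coassociativity $\Delta\partial_\alpha=(1\ot\partial_\alpha)\Delta$ and
$\Delta\partial'_\gamma=(\partial'_\gamma\ot1)\Delta$, and $\partial_\alpha$
commutes with $\partial'_\gamma$.

For a word $\mathbf a=(\alpha_1,\dots,\alpha_\ell)$ in $\Gamma$, let
$\T_{\mathbf a}=\C[t_1^{\pm1}]\ot\dots\ot\C[t_\ell^{\pm1}]$, where
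$|t_r|=\alpha_r$. The iterated coproduct gives the Feigin homomorphism
\cite{Be}
\[
 \phi_{\mathbf a}:N\to\T_{\mathbf a},\qquad
 E_\alpha\mapsto\sum_{\alpha_r=\alpha}t_r .
\]
Appending a letter $\alpha$, with variable $t$, we have
\begin{equation}\label{rec}
 \phi_{(\mathbf a,\alpha)}(u)
 =\sum_{n\ge0}a_n\,\phi_{\mathbf a}(\partial_\alpha^nu)\,t^n,
 \qquad a_n\ne0,\quad a_0=a_1=1.
\end{equation}

Identify the space $N$ with the graded dual of $U_q(\mathfrak n)$. Up to
nonzero scalars, $\partial_\alpha$ and $\partial'_\alpha$ are dual to right and
left multiplication by $e_\alpha$, and the coefficients of
$\phi_{\mathbf a}(u)$ are the values
$u(e_{\alpha_1}^{n_1}\cdots e_{\alpha_\ell}^{n_\ell})$. Let $\lambda$ be
antidominant, and let $v_{y\lambda}$ and $\eta_{y\lambda}$, for $y\in W$, be
the extremal vectors and covectors of the simple module of lowest weight
$\lambda$. If $\mathbf y$ is a reduced word for $y$, the vectors
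$e_{\alpha_1}^{n_1}\cdots e_{\alpha_\ell}^{n_\ell}v_\lambda$ span the Demazure
module generated by $v_{y\lambda}$ under the $f_\alpha$ \cite{J}. So
$Q_y=\ker\phi_{\mathbf y}$ consists of the functionals
$x\mapsto\eta(xv_\lambda)$ with $\eta$ orthogonal to such a module, and depends
only on $y$. We use the following known facts.

\begin{enumerate}
\item[(N1)] The map $y\mapsto Q_y$ is an anti-isomorphism from the Bruhat order
onto the poset of graded prime ideals of $N$. See \cite{Go,Y2}, and
\cite[Theorem 3.1]{FY} for an arbitrary non-root of unity. (Twisting does not
change graded ideals or their products.)
\item[(N2)] Let $d_{y,\lambda}\in N$ be the functional
$x\mapsto\eta_{y\lambda}(xv_\lambda)$. Then $\phi_{\mathbf y}(d_{y,\lambda})$
is a monomial, in which $t_r$ has exponent
$-(s_{\alpha_{r+1}}\cdots s_{\alpha_\ell}\lambda,\alpha_r^\vee)$. For regular
$\lambda$, we have $d_{y,\lambda}\in Q_x$ if and only if $y\not\le x$.
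\item[(N3)] $d_{y,\lambda}$ is killed by $\partial_\alpha^n$ if
$n>-(\lambda,\alpha^\vee)$, and by $(\partial'_\gamma)^n$ if
$n>\max(0,(y\lambda,\gamma^\vee))$.
\end{enumerate}
The last two restate standard properties of extremal vectors and Demazure
modules. Choosing a reduced word which ends or begins with $\alpha$, we also
see that $Q_y$ is stable under $\partial_\alpha$ if $ys_\alpha<y$, and under
$\partial'_\alpha$ if $s_\alpha y<y$.

Fix $I\subset\Gamma$, let $w_I$ be the longest element of $W_I$, and let $b$ be
minimal in $W_Ib$, with reduced word $\mathbf b$. Put $w=w_Ib$. Denote the
generators of $N(I)$ by $E'_\gamma$, and set $E'_\gamma=0$ for
$\gamma\notin I$. Define
\[
 \phi:N\to C=N(I)\ot\T_{\mathbf b},\qquad
 E_\gamma\mapsto E'_\gamma+\phi_{\mathbf b}(E_\gamma).
\]
The Feigin map of $w_I$ is injective on $N(I)$, so $\ker\phi=Q_w$. Let $\Sigma$
be the set of monomials of $\T_{\mathbf b}$ which lie in $\phi(N)$. By (N3),
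$\partial'_\gamma d_{b,\lambda}=0$ for $\gamma\in I$. Hence
$\phi(d_{b,\lambda})=\phi_{\mathbf b}(d_{b,\lambda})\in\Sigma$.

\begin{lem}\label{loc}
$\Sigma$ is an Ore set in $\phi(N)$, and $C=\phi(N)[\Sigma^{-1}]$.
\end{lem}

\begin{proof}
Conjugation by monomials is diagonalizable on $C$. So it suffices to show that
for each $c\in C$ there is $s\in\Sigma$ with $sc\in\phi(N)$. We use induction
on the length of $b$, the case $b=1$ being clear. Write
$\mathbf b=(\mathbf b',\alpha)$, with last variable $t$. Then $b'$ is also
minimal in its coset. Let $\phi'$, $C'$, $\Sigma'$ be the corresponding
objects. Formula \eqref{rec} holds for $\phi$ and $\phi'$.

Let $d=d_{b,-\varpi_\alpha}$, where $\varpi_\alpha$ is the fundamental weight.
By (N2) and (N3), $\phi(d)=mt$ and $\phi(\partial_\alpha d)=m$ for a monomial
$m$ of $\T_{\mathbf b'}$. Thus $m,mt\in\Sigma$. It follows from \eqref{rec}, by
induction on the degree of $u$, that $m^k\phi'(u)\in\phi(N)$ for large $k$. In
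particular, for $c'\in C'$ the inductive hypothesis gives
$s=m^ks'\in\Sigma$, with $s'\in\Sigma'$, such that $sc'\in\phi(N)$. For $t^nc'$
use $m^ns$ if $n\geq0$, and $(mt)^{-n}s$ if $n<0$. Sums cause no difficulty,
since elements of $\Sigma$ commute up to scalars.
\end{proof}

For $\gamma\in I$, the skew derivation $\partial'_\gamma$ extends to $C$ as
$\partial'_\gamma\ot1$. If $ws_\alpha<w$, then $\partial_\alpha$ extends
uniquely to $C$ by the lemma. For $z$ of degree $-\alpha$, the map
$\ad_\alpha(z):u\mapsto\chi(\alpha,|u|)zu-uz$ obeys the same Leibniz rule as
$\partial_\alpha$.

\begin{lem}\label{inner}
Suppose that $ws_\alpha<w$. There is $z_\alpha\in\T_{\mathbf b}$ of degree
$-\alpha$ such that $D=\partial_\alpha-\ad_\alpha(z_\alpha)$ kills
$\T_{\mathbf b}$ and all $E'_\gamma$ with $\gamma\ne b\alpha$. If
$b\alpha\in I$, then $m_\alpha=D(E'_{b\alpha})$ is a monomial of
$\T_{\mathbf b}$, of degree $b\alpha-\alpha$.
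\end{lem}

\begin{proof}
Let $ys_\alpha<y$, and take a reduced word for $y$ ending in $\alpha$, with
last variable $t$. Then $\partial_\alpha$ acts as the $q$-derivative in $t$,
which equals $\ad_\alpha(\zeta)$ for
$\zeta=t^{-1}/(q^{(\alpha,\alpha)}-1)$. Setting $d=d_{y,-\varpi_\alpha}$, we
have $t^{-1}=d^{-1}\partial_\alpha d$ in the division ring of $N/Q_y$. By (N2),
$\zeta$ therefore lies in $\T_{\mathbf y}$ for \emph{every} reduced word
$\mathbf y$ of $y$. Suppose that $w=xy$ with lengths adding. Since
$\Delta\partial_\alpha=(1\ot\partial_\alpha)\Delta$ and $\ad_\alpha(\zeta)$
kills $\T_{\mathbf x}$, we have $\partial_\alpha=\ad_\alpha(\zeta)$ on
$N/Q_w\subset\T_{\mathbf x}\ot\T_{\mathbf y}$.

If $bs_\alpha<b$, take $y=b$ and $z_\alpha=\zeta$. Then $D=0$.

Otherwise $b\alpha$ is positive and $w_Ib\alpha$ is negative. Since $b^{-1}$
keeps the positive roots of $I$ positive, $\gamma=b\alpha$ belongs to $I$. Take
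$y=s_\gamma b=bs_\alpha$ and $x=w_Is_\gamma$. Use the word
$\mathbf y=(\gamma,\mathbf b)$, with first variable $t_0$. Then
$C\subset\T_{\mathbf x}\ot\C[t_0]\ot\T_{\mathbf b}$. By (N2),
$\phi_{\mathbf y}(d)$ is $t_0$ times a monomial of $\T_{\mathbf b}$. By (N3),
$\phi_{\mathbf y}(\partial_\alpha d)$ has degree at most one in $t_0$. Its
constant term $\phi_{\mathbf b}(\partial_\alpha d)$ is a monomial, by (N2) and
\eqref{rec} applied to $(\mathbf b,\alpha)$. Hence
\[
 \zeta=t_0^{-1}m+z_\alpha,
\]
where $m,z_\alpha\in\T_{\mathbf b}$ and $m$ is a monomial of degree
$\gamma-\alpha$. Now $D=\ad_\alpha(t_0^{-1}m)$ preserves $C$, and sends a
monomial $m'$ of $\T_{\mathbf b}$ to a multiple of $t_0^{-1}mm'$. So
$D(m')=0$. Also $D$ kills $\T_{\mathbf x}$, and
$D(t_0)=(q^{(\gamma,\gamma)}-1)m$. Each $E'_{\gamma'}$ is the sum of the
variables of degree $\gamma'$ in the word $(\mathbf x,\gamma)$, and the result
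follows.
\end{proof}

\section{Linked algebras}

Let $\Gamma$ and $\Gamma'$ be bases of finite root systems, with Weyl groups
$W$ and $W'$. Let $I_\pm\subset\Gamma$, and let $\tau_\pm:I_\pm\to\Gamma'$ be
isometric embeddings. Let $\omega$ be an alternating bicharacter on
$\Z\Gamma\oplus\Z\Gamma'$. Write $E_\alpha$ and $F_\beta$ for the generators of
$N=N(\Gamma)$ and $N'=N(\Gamma')$.

\begin{defn}
A \emph{linked algebra} of type $(\Gamma,\Gamma',\tau_+,\tau_-)$ is an algebra
$B$ which is the vector space tensor product $N\ot\T\ot N'$ of subalgebras,
where $\T$ is a quantum torus, and for which the following hold.
\begin{enumerate}
\item[(L1)] The $E_\alpha$ and $F_\beta$ are eigenvectors for conjugation by
the monomials of $\T$. The characters belonging to the $E_\alpha$ are
multiplicatively independent, and so are those belonging to the $F_\beta$.
\item[(L2)] There are monomials $K^\pm_\alpha\in\T$, for $\alpha\in I_\pm$,
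such that
\[
 F_\beta E_\alpha-\omega(\beta,\alpha)E_\alpha F_\beta
 =\delta_{\beta,\tau_+\alpha}K^+_\alpha+\delta_{\beta,\tau_-\alpha}K^-_\alpha .
\]
\item[(L3)] If $\beta=\tau_\pm\alpha$, conjugation by $K_\alpha^\pm$ multiplies
$E_\gamma$ by $\omega(\alpha+\beta,\gamma)q^{\pm(\alpha,\gamma)}$ and
$F_\gamma$ by $\omega(\alpha+\beta,\gamma)q^{\mp(\beta,\gamma)}$.
\end{enumerate}
We call $B$ \emph{complete} if $\tau_\pm$ are both bijections
$\Gamma\to\Gamma'$, and \emph{untwisted} if in addition $\tau_+=\tau_-$.
\end{defn}

The usual quantized enveloping algebras are untwisted. In a complete algebra,
the relations are twisted by the diagram automorphism $\tau_+^{-1}\tau_-$. By
Theorem \ref{cell} and \eqref{bd}, $\Ah$ is a linked algebra of type
$(\Pi,\Pi,\tau,\tau)$. Its bicharacter is $\omega\oplus\omega^{-1}$, and
$E=X$, $F=Y$, $K_\alpha^+=-c_{-\alpha}$, $K^-_\alpha=c_{-\tau\alpha}$.

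The definition has two symmetries. We may interchange $\tau_+$ and $\tau_-$
while inverting $q$. We may also interchange $\Gamma$ and $\Gamma'$, replacing
$\tau_\pm$ by $\tau_\mp^{-1}$. Filtering by degree in the $F_\beta$ gives an
iterated skew polynomial ring over $\T$, so $B$ is noetherian. When both terms
on the right of (L2) occur, they are linearly independent by (L3). Hence
$K^\pm_\alpha$ has the same character under conjugation by monomials as
$E_\alpha F_{\tau_\pm\alpha}$. Finally, (L2), (L3) and the Leibniz rules give,
for homogeneous $u\in N$,
\begin{equation}\label{comm}
 F_\beta u-\omega(\beta,|u|)\,uF_\beta
 =\omega(\beta,|u|-\alpha)\,\partial_\alpha(u)K_\alpha^+
 +K^-_\gamma\,\partial'_\gamma(u).
\end{equation}
Here $\tau_+\alpha=\beta=\tau_-\gamma$, and a term is omitted if its index does
not exist.

Let $\mathcal W$ be the set of longest representatives of the double cosets
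$W_{I_-}\backslash W/W_{I_+}$.

\begin{thm}\label{reduce}
$\Spec B$ is the disjoint union of locally closed subsets $\Spec_wB$, for
$w\in\mathcal W$. Write $w=w_{I_-}b$. There is an Ore localization $B_w$ of
$B/Q_wB$ such that extension of ideals gives $\Spec_wB\cong\Spec B_w$. The
algebra $B_w$ is linked, of type
\[
 (I_-,\ \Gamma',\ \tau_+b^{-1}|_{I_-\cap\,bI_+},\ \tau_-).
\]
\end{thm}

\begin{proof}
Put $I=I_-$ and use the notation of Section 4.

\emph{The localization.} By \eqref{comm}, $Q_wB$ is an ideal. The quotient
$\bar B=\phi(N)\ot\T\ot N'$ is a domain, since its associated graded algebra
embeds in a quantum torus. Consider the $a\in\bar B$ such that for each
$s\in\Sigma$ there is $s'\in\Sigma$ with $s'a\in\bar Bs$. These form a subring,
which contains $\phi(N)$ and $\T$. It contains $F_\beta$ because
$sF_\beta\in\bar Bs+\phi(N)\T$. So $\Sigma$ is a left Ore set, and similarly a
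right Ore set. Define $B_w=\bar B[\Sigma^{-1}]$. By Lemma \ref{loc},
$B_w=C\ot\T\ot N'$. Both sides of \eqref{comm} are skew derivations in $u$, so
this formula holds for all homogeneous $u\in C$.

\emph{The new generators.} If $\beta=\tau_+\alpha$, set
$x_\beta=\omega(\beta,\alpha)^{-1}z_\alpha K_\alpha^+$, with $z_\alpha$ as in
Lemma \ref{inner}. Set $x_\beta=0$ for other $\beta$, and put
$F'_\beta=F_\beta-x_\beta$. By (L3),
\[
 x_\beta u-\omega(\beta,|u|)\,ux_\beta
 =\omega(\beta,|u|-\alpha)\,\ad_\alpha(z_\alpha)(u)K^+_\alpha .
\]
Subtract this from \eqref{comm} and apply Lemma \ref{inner}. We find that
$F'_\beta t=\omega(\beta,|t|)\,tF'_\beta$ for monomials $t\in\T_{\mathbf b}$.
We also find that the $E'_\gamma$ and $F'_\beta$ satisfy (L2) for the stated
type. The $K^-_\gamma$ are unchanged, and the new $K^+_{b\alpha}$ is a nonzero
multiple of $m_\alpha K_\alpha^+$.

The monomials of $\T$ act on $E'_\gamma,F'_\beta$ by the same characters as on
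$E_\gamma,F_\beta$. This gives (L1) for the quantum torus $\T_{\mathbf b}\T$,
and (L3) for the $K^-_\gamma$. Conjugation by $m_\alpha$ multiplies $E'_\gamma$
by $\chi(b\alpha-\alpha,\gamma)$ and $F'_\gamma$ by
$\omega(b\alpha-\alpha,\gamma)$. This gives (L3) for $m_\alpha K^+_\alpha$.

We next check the Serre relations. The commutation rules just found give
\[
 F'_\gamma x_\beta=\chi(\gamma,\beta)\,x_\beta F'_\gamma
 \qquad(\beta,\gamma\in\Gamma').
\]
Let $\sigma$ be a Serre element, of degree $\nu$. Since $\sigma$ is primitive,
$0=\sigma(F)=\sigma(x)+\sigma(F')$. But
$\sigma(F')\sigma(x)=q^{(\nu,\nu)}\sigma(x)\sigma(F')$. Hence $\sigma(F')^2=0$,
and $\sigma(F')=0$ as $B_w$ is a domain. A product of the $F'_\beta$ agrees
with the same product of the $F_\beta$ up to terms of lower degree in $F$. So
the $F'_\beta$ generate a copy of $N'$, and
$B_w=N(I)\ot\T_{\mathbf b}\T\ot N'$ with this copy. Thus $B_w$ is linked.

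\emph{The partition.} Let $P\in\Spec B$. By (L1), $P\cap N$ is graded. By (N1),
its minimal primes are the $Q_x$ for $x$ in some nonempty set
$\mathcal X\subset W$. Let $\bar x\in\mathcal W$ represent the double coset of
$x$. Some product of the $Q_x$ lies in $P$, and $Q_{\bar x}\subset Q_x$. So a
product of the ideals $Q_{\bar x}B$ lies in $P$, and $Q_{\bar x}\subset P$ for
some $x\in\mathcal X$. If also $Q_{w'}\subset P$ with $w'\in\mathcal W$, then
$x\le w'$. The Bruhat interval below $w'$ is a union of double cosets, so
$\bar x\le w'$. Thus $\bar x$ is the least $w\in\mathcal W$ with
$Q_w\subset P$. It follows that the locally closed sets
\[
 \Spec_wB=\{P\mid Q_w\subset P,\text{ and }Q_{w'}\not\subset P
 \text{ for }w'\in\mathcal W,\ w'<w\}
\]
partition $\Spec B$.

It remains to prove that a prime $P\supset Q_w$ lies in $\Spec_wB$ exactly when
its image in $\bar B$ misses $\Sigma$. Fix a regular antidominant $\lambda$. If
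$Q_{w'}\subset P$ with $w'<w$ in $\mathcal W$, then $b\not\le w'$. So
$d_{b,\lambda}\in P$, and the image of $P$ meets $\Sigma$.

Conversely, let $P\in\Spec_wB$. Consider the $y\in W_IwW_{I_+}$ which are
minimal in $W_Iy$ and satisfy $P\cap N\subset Q_y$. Such $y$ exist, since
$w=\bar x$ for some $x\in\mathcal X$. Choose one of greatest length. We claim
that $y=b$. This suffices, because $\phi(Q_b)$ lies in the ideal generated by
the $E'_\gamma$ and so misses $\Sigma$.

Suppose that $y\ne b$. Then $w_Iy\ne w$, so $w_Iy\alpha>0$ for some
$\alpha\in I_+$. As $y$ is minimal in its coset, $y\alpha$ is a positive root
outside $\Z I$. Hence $y'=ys_\alpha$ is longer than $y$ and minimal in $W_Iy'$.
By the choice of $y$, we have $y'\not\le x$ for all $x\in\mathcal X$. By (N2),
some power $d$ of $d_{y',\lambda}$ lies in $P$. By (N3), $d$ is killed by
$\partial'_\gamma$ for all $\gamma\in I$, and hence so is each
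$\partial_\alpha^nd$. Formula \eqref{comm} now shows inductively that all the
$\partial^n_\alpha d$ lie in $P\cap N$, and so in $Q_y$. By \eqref{rec},
$\phi_{(\mathbf y,\alpha)}(d)=0$. But this element is a monomial by (N2), a
contradiction.
\end{proof}

\section{The main theorem}

We now apply the reduction repeatedly to $\Ah$.

\begin{thm}\label{main}
Let $G$ be a connected reductive group with Weyl group $W$, let
$\tau:\Pi_1\to\Pi_2$ be a triple, let $\omega$ satisfy \eqref{bd}, and suppose
that $q$ is not a root of unity. Then $\Spec\C_{q,\tau}[G]$ is the disjoint
union of $|W/W_{\Pi_1}|^2$ nonempty locally closed strata. Each stratum is
homeomorphic to the spectrum of a complete linked algebra whose diagram is a
subset of $\Pi_1$. Corresponding primes have isomorphic Goldie quotient rings.
\end{thm}

\begin{proof}
By Theorem \ref{survive} we may replace $A$ by $\Ah$. We show that the spectrum
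of any linked algebra $B$ has such a partition, with
\[
 \iota(B)=\frac{|W|\,|W'|}{|W_{I_+}|\,|W_{I_-}|}
\]
strata. If $B$ is complete, then $\iota(B)=1$ and there is nothing to prove.
Otherwise the two symmetries allow us to assume that $I_-\ne\Gamma$. Theorem
\ref{reduce} then lowers $|\Gamma|+|\Gamma'|$, and induction applies to each
$B_w$.

Kilmoyer's theorem on intersections of parabolic subgroups, applied to the
shortest representative $w_0w$, gives
$W_{I_-}\cap bW_{I_+}b^{-1}=W_{I_-\cap bI_+}$. Therefore
\[
 \sum_{w\in\mathcal W}\iota(B_w)
 =\sum_{w\in\mathcal W}\frac{|W'|}{|W_{I_-\cap bI_+}|}
 =\sum_{w\in\mathcal W}\frac{|W'|\,|W_{I_-}wW_{I_+}|}{|W_{I_+}|\,|W_{I_-}|}
 =\iota(B).
\]
For $\Ah$ we have $\iota=|W/W_{\Pi_1}|^2$, and the first step replaces $\Pi$ by
$\Pi_1$.
\end{proof}

Taking the trivial double coset on each side gives a closed stratum. It is the
spectrum of the untwisted algebra
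\[
 U_\tau=\Ah\big/(X_\alpha,Y_\beta\mid\alpha\notin\Pi_1,\ \beta\notin\Pi_2).
\]
This stratum provides a homomorphism of the kind found in \cite{H1} for every
triple. Let $L$ be the Levi subgroup with base $\Pi_1$, and let $\bar\tau$ be
the restriction of $\tau$ to $\Pi_1\cap\tau^{-1}\Pi_1$. This is the derived
triple of \cite[\S6]{H1}.

\begin{cor}\label{fd}
The algebra $U_\tau$ is isomorphic to the subalgebra of $U$ generated by the
$k^+_\nu$ and the $e_\alpha,f_\alpha$ with $\alpha\in\Pi_1$. The map
$A\to U_\tau$ induces a Hopf algebra map
$A^{cop}\to\C_{q,\bar\tau}[L]^\circ$. It also induces a bijection between the
finite dimensional simple modules of $U_\tau$ and those of $A$.
\end{cor}

\begin{proof}
By \eqref{lpm}, $l^-$ takes values in the parabolic subalgebra generated by
$H$, $U^+$ and the $f_\alpha$, $\alpha\in\Pi_1$. Compose it with the Hopf
projection killing the $e_\alpha$, $\alpha\notin\Pi_1$. By the triangular
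decompositions, this induces the stated isomorphism. The projection sends $J$
to the twist for $\bar\tau$, which proves the second assertion.

Let $M$ be a finite dimensional simple $A$-module. By Theorem \ref{survive} the
$c_\lambda$ act invertibly, so $M$ is an $\Ah$-module. Its annihilator meets
$U^+$ in a graded ideal of finite codimension. Thus $\mathcal X=\{1\}$ in the
proof of Theorem \ref{reduce}, and $X_\alpha M=0$ for $\alpha\notin\Pi_1$. The
same argument applies to the $Y_\beta$. Conversely, $A$ and $U_\tau$ have the
same image in the endomorphisms of any finite dimensional $U_\tau$-module.
\end{proof}

\begin{rem}
By \eqref{lpm}, the algebra $U_{\bar R}(\mathfrak{gl}(n-1))$ of \cite{H1} acts
irreducibly on each simple comodule of $\C_{\bar R}[GL(n-1)]$. So the kernel of
Hodges' epimorphism is an intersection of annihilators of finite dimensional
simple modules. That epimorphism therefore factors through the image of $A$ in
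$U_\tau$, and the primes it produces lie in the closed stratum. The last
assertion of the corollary is the analogue of \cite[Theorem II]{N} away from
roots of unity.
\end{rem}

\begin{rem}
Twisted strata occur, for instance, for $SL(5)$ with
$\Pi_1=\{\alpha_1,\alpha_3\}$ and $\tau\alpha_i=\alpha_{i+1}$. Take
$b=(13)(24)$ on one side and the trivial double coset on the other.
\end{rem}

\section{Primitive ideals of the Cremmer--Gervais quantum groups}

A prime is \emph{rational} if its Goldie quotient ring has centre $\C$. We
write $\Rat$ for the set of rational primes. In a noetherian $\C$-algebra of
countable dimension, every prime is an intersection of primitive ideals,
locally closed primes are primitive, and primitive ideals are rational
\cite[II.7]{BG}. The Dixmier--Moeglin equivalence asserts that these three
classes coincide. The homeomorphisms of Theorem \ref{main} preserve both
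rationality and local closedness.

For a linked algebra $B$, let $\HH(B)$ be the group of automorphisms which
rescale each $E_\alpha$, each $F_\beta$ and each monomial. It is a
diagonalizable algebraic group acting rationally. Its characters are the formal
Laurent monomials in these elements, modulo the \emph{link relations}
$E_\alpha F_{\tau_\pm\alpha}/K^\pm_\alpha$. Let $\Uev(\Gamma)$ be the
subalgebra of the one-parameter Drinfeld--Jimbo algebra generated by the
$e_\alpha$, $f_\alpha k_\alpha$ and $k_\alpha^{\pm2}$. It is $\C$ if $\Gamma$
is empty.

\begin{prop}\label{untw}
Let $B$ be untwisted, with diagram $\Gamma$. Then the $\HH(B)$-orbits in
$\Rat B$ are in bijection with $\Rat\Uev(\Gamma)$. If $q$ is transcendental,
both algebras satisfy the Dixmier--Moeglin equivalence.
\end{prop}

\begin{proof}
Write $\alpha'=\tau_\pm\alpha$. Set $L_\alpha=K_\alpha^+(K_\alpha^-)^{-1}$ and
$\tilde F_\alpha=F_{\alpha'}(K^-_\alpha)^{-1}$. The $L_\alpha$ are central in
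$\T$, and conjugation by $L_\alpha$ multiplies $E_\gamma$ and $\tilde F_\gamma$
by $q^{2(\alpha,\gamma)}$ and $q^{-2(\alpha,\gamma)}$. Let $B_0$ be the
subalgebra generated by the $E_\alpha,\tilde F_\alpha,L_\alpha^{\pm1}$. After
rescaling the $\tilde F_\alpha$,
\[
 \tilde F_\alpha E_\gamma
 -q^{(\alpha,\gamma)}\omega(\alpha,\gamma)^{-1}E_\gamma\tilde F_\alpha
 =\delta_{\alpha\gamma}(L_\alpha+1).
\]
By (L3), the $\tilde F_\alpha$ satisfy the Serre relations with parameter
$\omega(\alpha'-(\alpha+\alpha'),\gamma'-(\gamma+\gamma'))
=\omega(\alpha,\gamma)$. Thus $B_0$ is the twist of $\Uev(\Gamma)$ by a
bicharacter of its $\Z\Gamma$-grading. All ideals of these two algebras, and
all bimodule maps between their subquotients, are graded because of conjugation
by the $L_\alpha$. They are therefore unaffected by the twist, and are
compatible with conjugation by all monomials of $\T$.

Now $B$ is a crossed product of $B_0$ by the group of monomials modulo scalars
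and the $L_\alpha$. The dual of this group lies in $\HH(B)$. Consequently,
intersection with $B_0$ identifies the $\HH(B)$-stable ideals of $B$ with the
ideals of $\Uev(\Gamma)$, preserving inclusions and products. It likewise
identifies equivariant bimodule maps with bimodule maps, and hence the
$\HH(B)$-invariants of extended centroids with extended centroids.

We use two theorems of Lorenz on a rational action of an affine algebraic group
$\HH$. The map $P\mapsto\bigcap_{h}hP$ is a bijection from the orbits of
rational primes to the $\HH$-primes whose extended centroid has invariants $\C$
\cite[Theorem 1]{L1}. A rational $P$ is locally closed if and only if its image
is locally closed among $\HH$-primes \cite[Theorem 1]{L2}. These give the
bijection. They also show that the Dixmier--Moeglin equivalence holds for $B$
if and only if it holds for $\Uev(\Gamma)$.

It thus suffices to check the equivalence for one untwisted algebra with
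diagram $\Gamma$. Take the simply connected Drinfeld--Jimbo algebra. For
transcendental $q$, each of its primitive ideals is the annihilator of a simple
highest weight module \cite{JL}, \cite[\S8.4]{J}. So only finitely many have a
given central character. A rational prime has a central character, and is
therefore locally closed.
\end{proof}

We next compare $\HH(B)$ with the winding automorphisms. Call a closed subgroup
of $\HH(B)$ \emph{sufficient} if, together with the conjugations by monomials,
it generates a dense subgroup. The closure of the group of these conjugations
fixes every ideal. So a sufficient subgroup has the same orbits on ideals as
$\HH(B)$. The construction in Theorem \ref{reduce} is equivariant, and gives a
homomorphism $\HH(B)\to\HH(B_w)$.

\begin{lem}\label{suff}
The image of $H_\tau\times H_\tau$ in $\HH(\Ah)$ is sufficient. If
\begin{equation}\label{lat}
 \Z I_-\cap\Z\,bI_+=\Z(I_-\cap bI_+),
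\end{equation}
then the image in $\HH(B_w)$ of a sufficient subgroup of $\HH(B)$ is
sufficient.
\end{lem}

\begin{proof}
The pair $(h,h')$ multiplies $X_\alpha$, $c_\nu$, $Y_\alpha$ by
$\alpha(h)^{-1}$, $\nu(hh')$, $\alpha(h')^{-1}$. Suppose that the character
$X^\beta c_\nu Y^\gamma$ is trivial on these automorphisms and on the
conjugations. Then $\nu-\beta$ and $\nu-\gamma$ lie in $(1-\tau)\Z\Pi_1$. Using
the link relations $X_\alpha c_\alpha Y_{\tau\alpha}$, we may assume that
$\beta=\gamma$. Conjugation by $c_\beta$ then gives $q^{-2(\beta,\beta)}=1$, so
$\beta=0$. Now $\nu\in(1-\tau)\Z\Pi_1$, so $c_\nu$ is a consequence of the link
relations. This proves the first assertion.

For the second, it suffices to show that a character of $\HH(B_w)$ is trivial
if it is trivial on $\HH(B)$ and on conjugation by each $t_r$. By the first
condition, and the link relations for the $K^-_\alpha$, it can be written as
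\[
 E'^{\mu_0}\,t_1^{k_1}\cdots t_\ell^{k_\ell}
 \prod_{\alpha\in I_+}(F'_{\tau_+\alpha}/K^+_\alpha)^{n_\alpha},
 \qquad \mu_0\in\Z I_-,\quad \mu_\ell=\sum n_\alpha\alpha .
\]
Here $\mu_r=\mu_{r-1}+k_r\alpha_r$, and the $K^+_\alpha$ are those of $B$.
Conjugation by $t_r$ multiplies this expression by
$q^{(\mu_{r-1}+\mu_r,\alpha_r)}$. Hence $\mu_r=s_{\alpha_r}\mu_{r-1}$ for all
$r$. So the expression is determined by $\mu_0$, and
$\mu_0=b\mu_\ell\in\Z I_-\cap\Z\,bI_+$. The new link relations
$E'_{b\alpha}F'_{\tau_+\alpha}/m_\alpha K_\alpha^+$ are expressions of this
kind, with $\mu_0=b\alpha$. By \eqref{lat} they generate all of them.
\end{proof}

\begin{thm}\label{typeA}
Let $G$ be $GL(n)$ or $SL(n)$, and suppose that $\Pi_1$ is connected. Then
every stratum is untwisted. The winding orbits of rational primes in a stratum
with diagram $\Gamma$ are in bijection with $\Rat\Uev(\Gamma)$. If $q$ is
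transcendental, $\C_{q,\tau}[G]$ satisfies the Dixmier--Moeglin equivalence.
\end{thm}

\begin{proof}
Consider the types for which $\Gamma$ and $\Gamma'$ are linearly ordered
diagrams of type $A$, the $I_\pm$ are intervals, and the $\tau_\pm$ are
translations. Empty diagrams are allowed. The algebra $\Ah$ has such a type,
after reversing the order of $\Gamma'$ if necessary. The class is closed under
the two symmetries.

We check that it is closed under reduction and that \eqref{lat} holds. This is
clear if $I_+$ or $I_-$ is empty. Otherwise regard $W$ as a symmetric group,
and let $\Omega_\pm$ be the interval permuted by $W_{I_\pm}$. An element
$w\in\mathcal W$ is decreasing on $\Omega_+$, and $w^{-1}$ is decreasing on
$\Omega_-$. So $\Omega_+\cap w^{-1}\Omega_-$ and its image under $w$ are both
intervals. It follows that $b=w_{I_-}w$ maps $\Omega_+\cap w^{-1}\Omega_-$ by a
translation onto the interval $\Omega_-\cap b\,\Omega_+$. Thus the new map
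$\tau_+b^{-1}$ is a translation of an interval. Both sides of \eqref{lat}
consist of the integer vectors of sum zero supported on
$\Omega_-\cap b\,\Omega_+$.

For a complete algebra in this class, $\tau_+$ and $\tau_-$ are
order-preserving bijections, and so coincide. Now apply Theorem \ref{main},
Proposition \ref{untw} and Lemma \ref{suff}.
\end{proof}

Finally we count the strata in the Cremmer--Gervais case.

\begin{thm}\label{cg}
Let $n\ge2$ and $R=R_n(q,p)$, where $q$ is not a root of unity. Let $A$ be
$\C_R[GL(n)]$, or $\C_R[SL(n)]$ if $q=p^n$. Then $\Spec A$ has $n^2$ strata,
all untwisted. For $2\le k\le n-1$, exactly $2(n-k)-1$ of them are of type
$\slg(k)$. The other $4n-4$ are spectra of quantum tori. There is a bijection
\[
 \Rat A/(H_\tau\times H_\tau)\;\longleftrightarrow
 \bigsqcup_{0\le i,j\le n-1}\Rat\Uev\bigl(\slg(\min(i,j))\bigr).
\]
If $q$ is transcendental, then $A$ satisfies the Dixmier--Moeglin equivalence,
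and $\Rat$ may be replaced by $\Prim$ on both sides.
\end{thm}

\begin{proof}
By Example \ref{excg} and Theorems \ref{main} and \ref{typeA}, only the types
of the strata remain to be counted. The case $n=2$ is clear, so let $n\ge3$.

Suppose that $\Gamma$ has type $A_{k+d-1}$ and both $I_\pm$ have type
$A_{k-1}$, where $k\ge2$ and $d\le2$. There are $\binom di^2(d-i)!$ double
cosets with $|\Omega_-\cap w\Omega_+|=k-i$. For such a coset, reduce once, and
then reduce again with $\tau_\pm$ interchanged. The second step has only one
double coset. The two steps replace $\Gamma$ by $A_{k-i-1}$, make both
$\tau_\pm$ everywhere defined, and leave $\Gamma'$ unchanged.

Let $Z(k,d)$ be the sum of $z^j$ over the strata of type $\slg(j)$, $j\ge2$, of
an algebra with $\Gamma=I_\pm=A_{k-1}$ and $\Gamma'=A_{k+d-1}$. It is zero for
$k\le1$. Applying the preceding paragraph to $\Gamma'$ gives, for $k\ge2$,
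\[
 Z(k,1)=z^k+Z(k-1,1),\qquad Z(k,2)=2z^k+4Z(k-1,1)+Z(k-2,2).
\]
Hence $Z(k,1)=\sum_{j=2}^kz^j$ and $Z(k,2)=\sum_{j=2}^k2(k-j+1)z^j$. Applying
the same paragraph to $\Ah$, where $k=n-1$ and $d=1$, we obtain the generating
function
\[
 Z(n-1,1)+Z(n-2,2)=\sum_{j=2}^{n-1}\bigl(2(n-j)-1\bigr)z^j .
\]
This accounts for $(n-2)^2$ strata. The remaining $4n-4$ have empty diagram.
\end{proof}

\begin{exmp}
Let $q$ be transcendental. The winding orbits in $\Prim\C_R[SL(3)]$ consist of
one copy of $\Prim\Uev(\slg(2))$ and eight further points. For $\C_R[SL(4)]$
they consist of one copy of $\Prim\Uev(\slg(3))$, three copies of
$\Prim\Uev(\slg(2))$ and twelve points. For the empty triple \eqref{lat} always
holds and every stratum has empty diagram, so we recover the parametrization by
$W\times W$ of \cite{HL,HLT,J}.
\end{exmp}

\begin{thebibliography}{HLT}

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite quantum
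groups over abelian groups of prime exponent}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{35} (2002).

\bibitem[Be]{Be} A. Berenstein, \emph{Group-like elements in quantum groups,
and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic
Quantum Groups}, Birkh\"auser, 2002.

\bibitem[Ca]{Ca} G. Cauchon, \emph{Effacement des d\'erivations et spectres
premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003).

\bibitem[ESS]{ESS} P. Etingof, T. Schedler and O. Schiffmann, \emph{Explicit
quantization of dynamical r-matrices for finite dimensional semisimple Lie
algebras}, J. Amer. Math. Soc. \textbf{13} (2000); arXiv:math/9912009.

\bibitem[FY]{FY} S. Fryer and M. Yakimov, \emph{Separating Ore sets for prime
ideals of quantum algebras}, arXiv:1602.05052.

\bibitem[Go]{Go} M. Gorelik, \emph{The prime and the primitive spectra of a
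quantum Bruhat cell translate}, J. Algebra \textbf{227} (2000).

\bibitem[H1]{H1} T. J. Hodges, \emph{On the Cremmer--Gervais quantizations of
$SL(n)$}, arXiv:q-alg/9506018.

\bibitem[H2]{H2} T. J. Hodges, \emph{Nonstandard quantum groups associated to
certain Belavin--Drinfeld triples}, arXiv:q-alg/9609029.

\bibitem[HL]{HL} T. J. Hodges and T. Levasseur, \emph{Primitive ideals of
$\C_q[SL(n)]$}, J. Algebra \textbf{168} (1994).

\bibitem[HLT]{HLT} T. J. Hodges, T. Levasseur and M. Toro, \emph{Algebraic
structure of multi-parameter quantum groups}, Adv. Math. \textbf{126} (1997).

\bibitem[J]{J} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals},
Springer, 1995.

\bibitem[JL]{JL} A. Joseph and G. Letzter, \emph{Verma module annihilators for
quantized enveloping algebras}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28}
(1995).

\bibitem[L1]{L1} M. Lorenz, \emph{Group actions and rational ideals}, Algebra
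Number Theory \textbf{2} (2008).

\bibitem[L2]{L2} M. Lorenz, \emph{Algebraic group actions on noncommutative
spectra}, arXiv:0809.5205.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Parabolic character sheaves, I}, Moscow
Math. J. \textbf{4} (2004).

\bibitem[N]{N} C. Negron, \emph{Small quantum groups associated to
Belavin--Drinfeld triples}, arXiv:1701.00283.

\bibitem[Y1]{Y1} M. Yakimov, \emph{Symplectic leaves of complex reductive
Poisson--Lie groups}, Duke Math. J. \textbf{112} (2002); arXiv:math/0004102.

\bibitem[Y2]{Y2} M. Yakimov, \emph{Invariant prime ideals in quantizations of
nilpotent Lie algebras}, arXiv:0905.0852.

\end{thebibliography}

\end{document}
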